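% Claude. Autonomous unpublished manuscript
\magnification\magstephalf
\baselineskip14pt

\let\blash=\backslash
\def\<#1>{\langle#1\rangle}
\def\cyc{\sum_{\rm cyc}}
\def\pfbox{\hbox{\hskip3pt\vbox{\hrule
  \hbox to7pt{\vrule height7pt\hfill\vrule}\hrule}}}
\def\bib[#1] {\par\noindent\hangindent30pt\hbox to30pt{[#1]\hfil}}
\def\sect#1{\bigbreak\noindent{\bf#1}\enspace}

\centerline{\bf Pfaffians That Factor}

\bigskip
{\narrower\noindent
{\bf Abstract.} Suppose that, for a single value of $n\ge4$, the principal
Pfaffians of order~$n$ of a skew-symmetric matrix are products of nonzero
factors, one for each pair of indices. We prove that the matrix is then of
Vandermonde type, elliptic, or made of blocks of Schur's type. The field is
arbitrary and the index set needs only $n+3$ elements, a bound that is best
possible. In particular we find every solution of the four-letter equation in
Knuth's ``Overlapping Pfaffians,'' and we confirm Lascoux's conjecture about
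its rational solutions.
\par}

\sect{0. Definitions.}
Let $K$ be an algebraically closed field of any characteristic, and let $X$ be
a finite or infinite set of letters. A {\it kernel\/} on~$X$ assigns an element
$f[xy]\in K$ to each pair of letters, with $f[xy]=-f[yx]$ and $f[xx]=0$. It is
{\it full\/} if $f[xy]\ne0$ whenever $x\ne y$. As in Knuth's paper~[7],
$f[\alpha]$ is the Pfaffian indexed by a word~$\alpha$ of even length, and
$\alpha\blash\beta$ is $\alpha$ with the letters of~$\beta$ deleted. We also
write
$$f\<x_1\ldots x_n>=\prod_{1\le i<j\le n}f[x_ix_j]\,.\eqno(0.0)$$
Both $f[\alpha]$ and $f\<\alpha>$ change sign when two letters are transposed,
and both vanish when a letter is repeated.

Knuth [7, \S4] proved that the identity
$$f[\alpha]=f\<\alpha>\eqno(0.1)$$
is true for all words of even length as soon as it is true for all words of
length~4, that is, as soon as
$$f[wx]f[yz]+f[wy]f[zx]+f[wz]f[xy]=f\<wxyz>\,.\eqno(0.2)$$
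Let us call such a kernel {\it multiplicative}. He gave a family of rational
solutions of~(0.2), asked whether there are any more, and reported Lascoux's
belief that all others come from these by a change of variables.

We shall solve (0.2) completely (Theorem~1 and Section~5) and settle that
question (Theorem~3). We shall also solve the much weaker equation
$$f[x_1\ldots x_n]=g\<x_1\ldots x_n>\,,\eqno(0.3)$$
in which $n\ge4$ is one fixed number and $g$ is a second unknown kernel
(Theorem~2 for even~$n$, Theorem~4 for odd~$n$).

To {\it rescale\/} a kernel by nonzero numbers~$b_x$ is to replace $f[xy]$ by
$b_xb_yf[xy]$. This multiplies $f[x_1\ldots x_n]$ by $\prod b_{x_i}$ and
$f\<x_1\ldots x_n>$ by $\prod b_{x_i}^{n-1}$. A {\it twist\/} is a rescaling
that replaces $f[xy]$ by $\zeta\epsilon_x\epsilon_yf[xy]$, where $\zeta^4=1$
and each $\epsilon_x=\pm1$. Twists preserve~(0.2).

We need Tanner's identity [14] [7, (1.1)],
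$$f[\alpha]\,f[\alpha wxyz]=f[\alpha wx]\,f[\alpha yz]
+f[\alpha wy]\,f[\alpha zx]+f[\alpha wz]\,f[\alpha xy]\,,\eqno(0.4)$$
and two standard facts of linear algebra.

\smallskip
\item{(A)} If $\delta=x_1\ldots x_m$ and $f[\delta]\ne0$, the inverse of the
matrix $(f[x_ix_j])$ has the entry $(-1)^{i+j}f[\delta\blash x_ix_j]/f[\delta]$
in position $(i,j)$, for $i<j$. Hence, if $T$ is a set of fewer than $m/2$
letters of~$\delta$, there are letters $y,z$ of~$\delta$ outside~$T$ with
$f[\delta\blash yz]\ne0$. (Otherwise the inverse would have rank at
most~$2|T|$.)

\smallskip
\item{(B)} If $f[xy]=A_x^TCA_y$, where $A_x\in K^m$ and $C$ is an alternating
$m\times m$ matrix of Pfaffian~1, then
$f[x_1\ldots x_m]=\det(A_{x_1},\ldots,A_{x_m})$. Such a representation exists
whenever some word~$\delta$ of length~$m$ has $f[\delta]\ne0$ and
$f[\delta xy]=0$ for all $x$ and~$y$.

\smallskip\noindent
An {\it exchange\/} replaces one letter of a set by a letter outside it. Any
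two finite sets of the same size are connected by a sequence of exchanges.

\sect{1. A five-letter identity.}
Given a kernel $h$, consider the two alternating functions
$$\eqalign{D(wxyz)&=h[wxyz]-h\<wxyz>\,,\cr
E(wxyz)&=h\<xyz>-h\<wyz>+h\<wxz>-h\<wxy>\,.\cr}\eqno(1.0)$$
Thus $h$ is multiplicative if and only if $D=0$. Expand the vanishing Pfaffian
$h[vvwxyz]$ along its first letter, and note that
$h[vw]\,h\<vxyz>=h[vw]h[vx]h[vy]h[vz]\,h\<xyz>$. The result is
$$\eqalignno{h[vw]D(vxyz)-h[vx]D(vwyz)&+h[vy]D(vwxz)-h[vz]D(vwxy)\cr
&=-h[vw]h[vx]h[vy]h[vz]\,E(wxyz)\,.&(1.1)\cr}$$

\proclaim Lemma. {\rm(a)} If $h$ is full and multiplicative and $|X|\ge5$,
then $E=0$. {\rm(b)} Suppose that a letter $o$ has $h[xo]\ne0$ for all
$x\ne o$, and that $D(xyzo)=E(xyzo)=0$ for all $x,y,z$. Then $h$ is
multiplicative.

\noindent{\bf Proof.} For (a), let $v$ in (1.1) be a fifth letter. For (b), put
$z=o$; then (1.1) says that $h[vo]D(vwxy)=0$. \pfbox

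\medskip
Now fix a base letter $o$, and assume that $s_x=h[xo]$ is nonzero for all
$x\ne o$. Let $u_x=s_x^2$. In the rest of this section $x,y,z$ differ from~$o$,
and $\cyc$ is a sum over their three cyclic permutations. We have
$$D(xyzo)=\cyc s_zh[xy]-s_xs_ys_z\,h\<xyz>\,,\qquad
E(xyzo)=\cyc s_xs_yh[xy]-h\<xyz>\,,\eqno(1.2)$$
so the cubic term can be eliminated:
$$D(xyzo)-s_xs_ys_z\,E(xyzo)
=s_xs_ys_z\cyc{(1-u_xu_y)\,h[xy]\over s_xs_y}\,.\eqno(1.3)$$
The sum on the right vanishes for all $x,y,z$ if and only if there are
numbers~$t_x$ such that
$$(1-u_xu_y)\,h[xy]=s_xs_y\,(t_y-t_x)\,.\eqno(1.4)$$
When (1.4) holds we have
$$(1-u_xu_y)(1-u_yu_z)(1-u_zu_x)\,E(xyzo)
=u_xu_yu_z\cyc(t_y-t_x)(u_z+u_z^{-1}-t_z^2)\,.\eqno(1.5)$$
To see this, substitute (1.4) into (1.2), remember that
$-h\<xyz>=h[xy]h[yz]h[zx]$, and use
$$\eqalign{u_xu_y(1-u_yu_z)(1-u_zu_x)&=u_xu_yu_z\,(u_z+u_z^{-1}+S)\,,\cr
(t_y-t_x)(t_z-t_y)(t_x-t_z)&=-\cyc(t_y-t_x)\,t_z^2\,.\cr}$$
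Here $S=u_xu_yu_z-u_x-u_y-u_z$ is symmetric, so it drops out of the cyclic sum.

\sect{2. The multiplicative kernels.}
Two families of kernels will appear. For the first, choose $\lambda,\mu\in K$
and give each letter a point $(s_x,c_x)$ on the curve
$$c^2+\mu sc+\lambda s^2=1+s^4\,,\qquad\hbox{where}\quad
(\mu^2-4\lambda)^2\ne64\,.\eqno(2.0)$$
Any two points of this curve satisfy
$$(s_xc_y-c_xs_y)(s_xc_y+c_xs_y+\mu s_xs_y)
=(s_x^2-s_y^2)(1-s_x^2s_y^2)\,,\eqno(2.1)$$
so the two fractions
$$h[xy]={s_xc_y-c_xs_y\over1-s_x^2s_y^2}
={s_x^2-s_y^2\over s_xc_y+c_xs_y+\mu s_xs_y}\eqno(2.2)$$
agree when both make sense. If at least one of them makes sense for each pair
$x\ne y$, we call the resulting kernel {\it elliptic}. The parameter~$\mu$ is
needed only in characteristic~2; otherwise a change of~$c$ removes it. Over the
complex numbers we can take $\mu=0$, $\lambda=k+1/k$,
$s=\sqrt k\,{\rm sn}\,\phi$, and $c={\rm cn}\,\phi\,{\rm dn}\,\phi$, and then
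$h[xy]=\sqrt k\,{\rm sn}(\phi_x-\phi_y)$.

For the second family, partition $X$ into blocks and put the blocks in a linear
order. Choose numbers~$r_x$ such that $r_xr_y\ne1$ whenever $x$ and~$y$ are in
the same block, the case $x=y$ included. A {\it chain\/} is a kernel of the
form
$$h[xy]=\cases{(r_x-r_y)/(1-r_xr_y),&if $x$ and $y$ are in the same block;\cr
\noalign{\smallskip}
1,&if the block of $x$ precedes that of $y$.\cr}\eqno(2.3)$$
Inside a block we have $h[xy]\ne\pm1$, because
$1-h[xy]^2=(1-r_x^2)(1-r_y^2)/(1-r_xr_y)^2$. When the characteristic is not~2,
the substitution $r_x=(x-1)/(x+1)$ turns a block into Schur's kernel
$(x-y)/(x+y)$.

\proclaim Theorem 1. Elliptic kernels and twists of chains are multiplicative.
Conversely, every full multiplicative kernel on five or more letters is
elliptic or a twist of a chain.

\noindent{\bf Proof.}
Take four points of (2.0) such that $s_x\ne0$, and $s_x^2s_y^2\ne1$ for
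$x\ne y$. Adjoin a letter~$o$ with $h[xo]=s_x$, and let $t_x=c_x/s_x$. Then
(2.2) gives~(1.4), and the equation of the curve becomes
$$u_x+u_x^{-1}=t_x^2+\mu t_x+\lambda\,.\eqno(2.4)$$
Hence $E(xyzo)=0$ by (1.5) and $D(xyzo)=0$ by~(1.3), and the lemma proves (0.2)
for these four points. Such quadruples are Zariski dense among all quadruples,
since $s$ is not constant on any component of~(2.0). Therefore (0.2) holds
wherever its terms are defined.

A chain satisfies
$$h[xy]+h[yz]+h[zx]=h\<xyz>\,.\eqno(2.5)$$
For three letters of one block this reduces, when denominators are cleared, to
$\cyc r_xr_y(r_x-r_y)=(r_x-r_y)(r_x-r_z)(r_y-r_z)$. Otherwise we can assume
that $h[xy]=h[xz]=\pm1$, and both sides equal $h[yz]$. If we adjoin a
letter~$o$ with $s_x=1$ for all~$x$, both expressions in (1.2) vanish
by~(2.5). So the lemma shows that chains are multiplicative.

\smallskip
For the converse, let $h$ be full and multiplicative, with $|X|\ge5$, and fix a
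letter~$o$. The lemma gives $E=0$, so (1.4) holds for suitable~$t_x$. By~(1.5),
any three of the points $(t_x,\,u_x+u_x^{-1}-t_x^2)$ are collinear.

Suppose for the moment that the $t_x$ are not all equal. Then these points lie
on a line that is not vertical, so (2.4) holds for some $\lambda$ and~$\mu$. We
claim that
$$s_xs_y\,(t_x+t_y+\mu)\,h[xy]=u_x-u_y\eqno(2.6)$$
for all distinct $x,y\ne o$. Subtracting two instances of (2.4) gives
$$u_xu_y(t_y-t_x)(t_x+t_y+\mu)=(u_x-u_y)(1-u_xu_y)\,,$$
so (2.6) follows from (1.4) if $u_xu_y\ne1$. If $u_xu_y=1$, then $t_x=t_y$
by~(1.4). Choose $z$ such that $d=t_z-t_x\ne0$, and put $m=t_x+t_z+\mu$. Neither
$1-u_xu_z$ nor $1-u_yu_z$ is zero, by~(1.4), and their product is
$u_z(u_z+u_z^{-1}-u_x-u_x^{-1})=u_zdm$. Thus $m\ne0$. Applying (1.4) and (2.6)
to the pairs $yz$ and~$zx$, we find
$$h[yz]\,h[zx]=-s_xs_y\,d/m\,,\qquad
s_ys_zh[yz]+s_zs_xh[zx]=(u_y-u_x)/m\,.$$
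The equation $E(xyzo)=0$ now reads $s_xs_y(m-d)\,h[xy]=u_x-u_y$, which
is~(2.6).

\medskip
{\it Case 1}, the $t_x$ are not all equal and $(\mu^2-4\lambda)^2\ne64$. No
point of (2.4) has both $u^2=1$ and $2t+\mu=0$, because such a point would give
$$\mu^2-4\lambda=(2t+\mu)^2-4(u+u^{-1})=-8u\,.\eqno(2.7)$$
If the coefficients of $h[xy]$ in (1.4) and (2.6) were both zero, we would have
$u_xu_y=1$, $t_x=t_y$, $u_x=u_y$, and $2t_x+\mu=0$, and this has just been
excluded. So $h$ is the elliptic kernel (2.2), with $c_x=s_xt_x$ for $x\ne o$
and $(s_o,c_o)=(0,1)$.

\medskip
{\it Case 2}, the $t_x$ are not all equal and $\mu^2-4\lambda=\mp8$. Then
$t^2+\mu t+\lambda\mp2$ is the square of a linear polynomial, so we can add a
constant to all the~$t_x$ and assume that $\mu=0$ and $\lambda=\pm2$. A twist
with $\epsilon_o=1$ replaces $s_x$ by $\zeta\epsilon_xs_x$ and $t_x$ by
$t_x/\zeta$. By choosing~$\zeta$ we can make $\lambda=2$, so that
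$t_x^2=(s_x^{-1}-s_x)^2$. By choosing the~$\epsilon_x$ we can make
$t_x=s_x^{-1}-s_x$ for all~$x$, and $s_x=1$ whenever $t_x=0$. Equations (1.4)
and (2.6) now say that
$$(1-s_xs_y)\,h[xy]-(s_x-s_y)\eqno(2.8)$$
vanishes when multiplied by $1+s_xs_y$ and when multiplied by $s_x+s_y$. If
both multipliers are zero, then $s_x^2=s_y^2=1$, hence $s_x=s_y=1$. So (2.8) is
zero for all $x,y\ne o$.

\medskip
{\it Case 3}, all $t_x$ are equal. Then $u_xu_y=1$ for all distinct $x,y\ne o$.
There are at least three such letters, so the $u_x$ have a common value~$\pm1$.
A twist makes every $s_x=1$, and again (2.8) is zero.

\medskip
It remains to show that the twisted kernel of Cases 2 and~3 is a chain. The
vanishing of (2.8) is (2.5) for the triple~$xyo$. Summing it cyclically, and
using $E(xyzo)=0$, we get (2.5) for all other triples.

Write $x\prec y$ if $h[xy]=1$. When $x\prec z$, equation (2.5) becomes
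$(1-h[xy])(1-h[yz])=0$. Thus
$$x\prec z\qquad\hbox{implies}\qquad x\prec y\quad\hbox{or}\quad y\prec z\,,$$
for every~$y$. It follows that ``$h[xy]\ne\pm1$'' is an equivalence relation,
and that the truth of $x\prec z$ depends only on the classes of $x$ and~$z$.
These classes are our blocks. If $1\ne-1$, the relation $\prec$ is asymmetric,
and the displayed rule makes it transitive, so it orders the blocks linearly.
In characteristic~2 any order will do. Finally, choose a letter~$a$ in each
block and put $r_x=h[xa]\ne\pm1$ for $x$ in that block. Then (2.5) gives
$(1-r_xr_y)h[xy]=r_x-r_y$ inside the block, and $r_xr_y=1$ is impossible
because it would force $r_x=r_y=\pm1$. \pfbox

\sect{3. One value of $n$ is enough.}
We turn now to equation (0.3), where the factors are allowed to be unrelated to
the entries.

\proclaim Theorem 2. Let $n\ge4$ be even, let $|X|\ge n+3$, and let $f$ and $g$
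be kernels on~$X$, with $g$ full. Then $f[\alpha]=g\<\alpha>$ for all words of
length~$n$ if and only if one of the following holds:
\smallskip
\item{\rm(V)} $g[xy]=p_xq_y-q_xp_y$ and $f[xy]=M_x^TCM_y$, where $p_x,q_x\in K$,
$M_x=(p_x^{n-1},p_x^{n-2}q_x,\ldots,q_x^{n-1})^T$, and $C$ is an alternating
$n\times n$ matrix of Pfaffian\/~$1$.
\smallskip
\item{\rm(S)} $g[xy]=b_xb_y\,h[xy]$ and $f[xy]=\eta\,(b_xb_y)^{n-1}h[xy]$,
where $b_x\in K$, $\eta^{n/2}=1$, and $h$ is an elliptic kernel or a chain.

\noindent{\bf Proof.}
Condition (V) is sufficient by (B) and Vandermonde's formula
$$\det(M_{x_1},\ldots,M_{x_n})=\prod_{i<j}(p_{x_i}q_{x_j}-q_{x_i}p_{x_j})\,.$$
Condition (S) is sufficient because $h$ satisfies (0.1), by Theorem~1 and
Knuth's theorem.

For necessity, consider the ratios
$$\rho(\alpha)=f[\alpha]/g\<\alpha>\,,\qquad
\sigma(\beta)=g[\beta]/g\<\beta>\,,\eqno(3.0)$$
where $\alpha$ has an even number of distinct letters and $\beta$ has four.
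They do not depend on the order of the letters, so we treat their arguments as
sets. Suppose that $\rho$ has a constant value~$\rho_{k+2}$ on the sets of size
$k+2$. Then
$$\rho(\alpha)\,\rho(\alpha\beta)=\rho_{k+2}^2\,\sigma(\beta)\qquad
\hbox{for disjoint $\alpha,\beta$ with $|\alpha|=k$, $|\beta|=4$.}\eqno(3.1)$$
Indeed, if $d_x=\prod_{a\in\alpha}g[ax]$, we have
$f[\alpha xy]=\rho_{k+2}\,g\<\alpha>\,d_xd_y\,g[xy]$. So Tanner's identity
gives
$f[\alpha]f[\alpha\beta]=\rho_{k+2}^2\,g\<\alpha>^2g[\beta]\prod_{x\in\beta}d_x$,
while $g\<\alpha>g\<\alpha\beta>=g\<\alpha>^2g\<\beta>\prod_{x\in\beta}d_x$.
Our hypothesis is that $\rho_n=1$; hence
$$\rho(\alpha)\,\rho(\alpha\beta)=\sigma(\beta)\qquad
\hbox{for disjoint $\alpha,\beta$ with $|\alpha|=n-2$, $|\beta|=4$.}\eqno(3.2)$$

{\it Case 1}, $\rho$ vanishes on all sets of size $n+2$. Then $\sigma=0$
by~(3.2). Fix two letters $a,a'$. The equation $g[aa'xy]=0$ says that
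$g[xy]=p_xq_y-q_xp_y$, where
$$p_x=g[ax]/g[aa']\,,\qquad q_x=g[a'x]\,.\eqno(3.3)$$
By (B) we can write $f[xy]=A_x^TCA_y$ with $A_x\in K^n$, and the hypothesis
becomes
$$\det(A_{x_1},\ldots,A_{x_n})=\det(M_{x_1},\ldots,M_{x_n})\,.$$
Fix $n$ distinct letters $x_i$, and let $L$ be the matrix with
$LM_{x_i}=A_{x_i}$. Then $\det L=1$, and Cramer's rule shows that $LM_x=A_x$
for every~$x$. So (V) holds with $L^TCL$ in place of~$C$.

\medskip
{\it Case 2}, $\rho(\gamma)\ne0$ for some set $\gamma$ of size $n+2$. We show
first that this property survives an exchange. Let $x\in\gamma$ and
$y\notin\gamma$. Apply (A), with $T=\{x\}$, to an $n$-subset of~$\gamma$ that
contains~$x$. We obtain a set $\alpha\subset\gamma$ of size $n-2$ such that
$x\in\alpha$ and $\rho(\alpha)\ne0$. Then $\beta=\gamma\blash\alpha$ has
$\sigma(\beta)\ne0$ by~(3.2). Replacing $x$ by~$y$ in~$\alpha$, and using (3.2)
again, we see that $\rho(y\gamma\blash x)\ne0$. Therefore $\rho$ is nonzero on
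all sets of size $n+2$.

Next let $x\ne y$, and let $\tau$ be a set of three other letters. Since
$|X|\ge n+3$, we can enlarge $\tau$ to a set~$\delta$ of size $n+1$ that
avoids $x$ and~$y$. By~(3.2),
$${\sigma(\tau x)\over\rho(\delta x)}=\rho(\delta\blash\tau)
={\sigma(\tau y)\over\rho(\delta y)}\,.\eqno(3.4)$$
So an exchange cannot make $\sigma$ vanish; and as one value of~$\sigma$ is
nonzero, all are. Moreover
$\sigma(\tau x)/\sigma(\tau y)=\rho(\delta x)/\rho(\delta y)$ is the same for
all triples $\tau\subset\delta$. Two triples that differ by an exchange lie in
a common~$\delta$, so this ratio is a function $R(x,y)$ of $x$ and~$y$ alone.
Choosing $\tau$ disjoint from $xyz$ shows that $R(x,y)R(y,z)=R(x,z)$; hence
$R(x,y)=e_x/e_y$ for some nonzero numbers~$e_x$. The quotient
$\sigma(\beta)/\prod_{x\in\beta}e_x$ is unchanged by exchanges, so it is
constant, and we can make it~1 by multiplying all the $e_x$ by a common factor.
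Choosing $b_x$ with $b_x^{-2}=e_x$, we have
$$\sigma(\beta)=\prod_{x\in\beta}b_x^{-2}\,.\eqno(3.5)$$
This says that $h[xy]=g[xy]/(b_xb_y)$ is multiplicative. Any twist of~$h$ would
serve equally well, with the $b_x$ changed accordingly. So by Theorem~1 we can
assume that $h$ is elliptic or a chain.

Now rescale $g$ by $b_x^{-1}$ and $f$ by $b_x^{1-n}$. The hypothesis is
preserved, and we have $g=h$ and $\sigma=1$. By~(3.4), $\rho$ has a constant
value $\rho_{n+2}\ne0$ on the sets of size $n+2$. Applying (3.1) for
$k=n-2$, $n-4$, \dots,~0 in turn, we find that $\rho$ has the constant nonzero
value $\rho_k=\rho_{k+2}^2/\rho_{k+4}$ on the sets of size~$k$. Thus
$\rho_0,\rho_2,\ldots,\rho_{n+2}$ is a geometric progression. Its first term
is~1; if its ratio is~$\eta$, we have $f[xy]=\eta h[xy]$ and
$\eta^{n/2}=\rho_n=1$. This is~(S). \pfbox

\medskip
When $f=g$ we learn that the number~4 in Knuth's theorem can be replaced by any
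larger even number, except for some unavoidable roots of unity.

\proclaim Corollary. Let $n\ge4$ be even, and let $f$ be a full kernel on at
least $n+3$ letters. Then {\rm(0.1)} holds for the words of length~$n$ if and
only if $f[xy]=b_xb_yh[xy]$, where $h$ satisfies {\rm(0.1)} for all even
lengths and the powers $b_x^{n-2}$ are all equal to a single $n$th root of
unity.

\noindent{\bf Proof.} In (V) the ranks of $g$ and $f$ are 2 and~$n$, so
$f\ne g$. In (S) we have $f=g$ if and only if $(b_xb_y)^{n-2}=\eta^{-1}$ for
all $x\ne y$. This forces $b_x^{n-2}$ to be a constant~$\omega$, and
$\omega^n=\eta^{-n/2}=1$. The converse follows from the rescaling rule. \pfbox

\sect{4. Applications to rational functions.}
An elliptic curve cannot be parametrized by rational functions, and this is
what lies behind Lascoux's conjecture.

\proclaim Theorem 3. Let $f$ and $g\ne0$ be skew-symmetric rational functions
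of two variables over~$K$ that satisfy {\rm(0.3)} for one even $n\ge4$. Then
either {\rm(V)} holds with rational functions $p$ and~$q$, or {\rm(S)} holds
with a rational function~$b$ and
$$h[xy]={r(x)-r(y)\over1-r(x)\,r(y)}\eqno(4.0)$$
for a nonconstant rational function~$r$. In characteristic\/~$2$ we must also
allow the constant function $h=1$ in~{\rm(S)}.

\noindent{\bf Proof.}
Choose an infinite set $X\subset K$ such that $f$ and $g$ are defined, and
$g\ne0$, at all pairs of distinct elements. (The elements can be chosen one at
a time, each avoiding finitely many values.) Put zeros on the diagonal and
apply Theorem~2. Call a function on an infinite subset of~$X$ rational if it
agrees with a rational function at all but finitely many letters. If
$x_1,x_2,\ldots$ are distinct, an identity between rational functions that
holds at $(x_i,x_j)$ for all $i<j$ holds identically. So we are free to pass to
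infinite subsets of~$X$.

In case (V), formula (3.3) shows that $p$ and $q$ are rational. In case~(S),
$b_x^2$ is rational by~(3.5). Hence, for any base letter~$o$, the quantities
$u_x$ and $t_x$ belonging to~$h$ are rational, because
$$u_x={g[xo]^2\over b_x^2b_o^2}\,,\qquad
t_y-t_x={b_o^2\,(1-u_xu_y)\,g[xy]\over g[xo]\,g[yo]}\,.$$
Suppose that Case~1 in the proof of Theorem~1 applies to~$h$. Then $(u_x,t_x)$
is a rational map from the line to the plane cubic
$u^2+1=u(t^2+\mu t+\lambda)$. The two points of this cubic at infinity are
simple, and a finite singular point would have $u^2=1$ and $2t+\mu=0$, which
(2.7) forbids. So the cubic has genus~1, and the map is constant by L\"uroth's
theorem. But two letters with the same $(u,t)$ would give $u^2=1$ and
$2t+\mu=0$, by (1.4) and~(2.6). This contradiction shows that we can take $h$
to be a chain.

If the chain has an infinite block, restrict $X$ to that block and choose $o$
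inside it. By~(2.5) we have $h[xy]=(s_x-s_y)/(1-s_xs_y)$, where
$s_x=h[xo]\ne\pm1$. We can therefore take $t_x=s_x^{-1}-s_x\ne0$ in~(1.4). It
follows that $s_x=(1-u_x)/t_x$ and $b_x=g[xo]/(b_os_x)$ are rational, and (4.0)
holds with $r=s$.

Otherwise there are letters $x_1,x_2,\ldots$ whose blocks are strictly
increasing or strictly decreasing. Then $g[x_ix_j]=\epsilon\,b_{x_i}b_{x_j}$
for all $i<j$, with a fixed sign~$\epsilon$. Taking $i=1$ shows that $b$ is
rational, so $g[xy]=\epsilon\,b(x)b(y)$ identically. This function is
symmetric, so the characteristic is~2 and $h=1$. \pfbox

\medskip
If $f=g$, then (V) is impossible, and (S) makes $b$ constant. The nonzero
rational solutions of (0.1) for a given even length $n\ge4$ are therefore
precisely the functions $\zeta h$, where $h$ is as in Theorem~3 and
$\zeta^{n(n-2)/2}=1$. When $n=4$ we have $\zeta^4=1$, and we can use $\zeta r$
in place of~$r$. Thus {\sl the nonzero skew-symmetric rational solutions
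of\/~{\rm(0.2)} are the functions
$$f[xy]={r(x)-r(y)\over1\pm r(x)\,r(y)}\,,\eqno(4.1)$$
with $r$ rational and nonconstant, together with the constant\/~$1$ in
characteristic\/~$2$}. Both $(x-y)/(1-xy)$ and $(x-y)/(1+xy)$ belong to Knuth's
family [7,~(4.4)]. So the answer to his question is no, as Lascoux expected.

\sect{5. Zero entries and small alphabets.}
The assumption that $g$ is full costs very little. Let (0.3) hold for an even
$n\ge4$, where $g$ is now arbitrary. If both sides are always zero, the
equation says only that $f$ has rank less than~$n$ and that any $n$ distinct
letters include a pair with $g[xy]=0$. In the other case we have the following
result.

\proclaim Proposition. Suppose that $f[\delta]\ne0$ for some word of
length~$n$, and let $x\ne y$ be letters whose rows in~$f$ are not zero. Then
$g[xy]=0$ if and only if these two rows are proportional.

\noindent{\bf Proof.}
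Call a word $\delta$ of length $n$ a basis if $f[\delta]\ne0$, or equivalently
if $g\<\delta>\ne0$. Suppose that $\delta$ is a basis, $a\in\delta$,
$x\notin\delta$, and $g[xa]=0$. We claim that row~$x$ of~$f$ is a multiple of
row~$a$. Within the columns of~$\delta$, row~$x$ is a linear combination of the
rows of~$\delta$. By~(A), the coefficient of row~$a'$ is
$\pm f[x\delta\blash a']/f[\delta]$, and this is zero unless $a'=a$. So there
is a number~$\theta$ with $f[xz]=\theta f[az]$ for all $z\in\delta$. In
particular $f[xa]=0$, so the relation also holds for $z=x$. For any other~$z$,
use (A) to find $\alpha\subset\delta$ of length $n-2$ with $a\in\alpha$ and
$f[\alpha]\ne0$. Subtracting $\theta$ times row and column~$a$ from row and
column~$x$, we get
$$0=g\<xz\alpha>=f[xz\alpha]=(f[xz]-\theta f[az])\,f[\alpha]\,.$$
This proves the claim.

Every letter $y$ with a nonzero row belongs to a basis. For if $y\notin\delta$
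and $g[ya]\ne0$ for all $a\in\delta$, we can exchange $y$ for any letter
of~$\delta$; and if $g[ya]=0$ for some $a\in\delta$, the claim shows that we
can exchange $y$ for~$a$. So let $\delta$ be a basis that contains~$y$. If
$g[xy]=0$, then $x\notin\delta$ and the claim applies. Conversely, if rows $x$
and~$y$ are proportional, then $x\notin\delta$ and $x\delta\blash y$ is a
basis. For $a\in\delta\blash y$ we have
$g\<x\delta\blash a>=f[x\delta\blash a]=0$, and $g[xy]$ is the only factor that
can vanish. \pfbox

\medskip
Thus $g$ becomes full when we discard the zero rows of~$f$ and keep one letter
from each class of proportional rows. If $f=g$, and row~$x$ is $\theta\ne0$
times row~$y$, replacing $y$ by~$x$ in a basis shows that $\theta^{n-2}=1$.
Conversely, zero rows and such copies can be adjoined to any solution.

This completes the solution of~(0.2). A multiplicative kernel either has the
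form $p_xq_y-q_xp_y$, with all vectors $(p_x,q_x)$ on at most three lines
through the origin, or it comes from a full multiplicative kernel on four or
more letters by adjoining zero rows and copies of rows multiplied by~$\pm1$. On
exactly four letters, (0.2) is a single condition on six numbers. On five or
more, Theorem~1 applies.

\medskip
The bounds on $|X|$ cannot be lowered. On four letters, let $h[wx]=p$,
$h[yz]=1/p$, $h[wz]=q$, and $h[wy]=h[xy]=h[xz]=1$. This kernel is
multiplicative, but $E(wxyz)=(q-1)(p-1/p)$ is not zero in general. A full
elliptic kernel or twisted chain on four letters has $E=0$ by the lemma,
because we can add a generic point of the curve or a new block. So Theorem~1
needs five letters.

Now let $X=\{1,\ldots,n+2\}$. Let $G$ be a full kernel with a nonsingular
matrix, and let $F$ be plus or minus its inverse. Let $\pi_i$ be the product of
those factors of $G\<X>$ that involve~$i$. Then
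$G\<X\blash ij>=G\<X>\,G[ij]/(\pi_i\pi_j)$ for $i<j$. So by~(A) the ratio
$F[X\blash ij]/G\<X\blash ij>$ is a nonzero constant times
$(-1)^{i+j}\pi_i\pi_j$. If $d_k$ is a suitable constant times $(-1)^k/\pi_k$,
we therefore have
$$F[\delta]=G\<\delta>\prod_{k\in\delta}d_k\qquad
\hbox{whenever $|\delta|=n$.}\eqno(5.0)$$
Hence (0.3) holds with $f=F$ and with $g$ equal to $G$ rescaled by $(n-1)$st
roots of the~$d_k$. We can arrange that $G[1234]=0$: choose the entries on
these four letters first and let the others be generic, noting that $G[X]$
contains the term $\pm G[12]G[35]G[46]G[78]\cdots$. Then (V) fails because $g$
has rank $n+2$, and (S) fails because $g[1234]=0$. So Theorem~2 is false on
$n+2$ letters, for every even $n\ge4$.

The corollary is also false on $n+2$ letters, when $n\ge6$ and the
characteristic is not~2. Let $J$ be block diagonal with blocks
$\bigl({0\atop-1}\,{1\atop0}\bigr)$, let $A$ be a generic vector, let $B=JA$,
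and put
$$G=J-2\,(BA^T-AB^T)/(A^TA)\,.$$
This kernel is full. It acts as $-J$ on the plane of $A$ and~$B$, and as $J$ on
the orthogonal complement, so $G^2=-I$. We can therefore take $F=G$ in~(5.0),
and rescaling by $(n-2)$nd roots of the~$d_k$ gives a solution of (0.1) for
length~$n$. But $G[wxyz]=0$ when the four letters come from different blocks
of~$J$.

\sect{6. Generalization to odd $n$.}
A Pfaffian of odd order is formed by bordering the matrix with an extra
letter~$\infty$. The analog of (0.3) is then
$$f[\infty x_1\ldots x_n]=g\<x_1\ldots x_n>\,,\eqno(6.0)$$
where $f$ is a kernel on $X\cup\{\infty\}$ and $g$ is a kernel on~$X$.

\proclaim Theorem 4. Let $n\ge5$ be odd, let $|X|\ge n+3$, let $g$ be full, and
fix $o\in X$. Then {\rm(6.0)} holds for all $x_1,\ldots,x_n\in X$ if and only
if one of the following holds, for some numbers~$r_x$:
\smallskip
\item{\rm(V$'$)} $g[xy]=p_xq_y-q_xp_y$, and $f[xy]=M_x^TCM_y$ on
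$X\cup\{\infty\}$, where
$M_x=(r_x,p_x^{n-1},p_x^{n-2}q_x,\ldots,q_x^{n-1})^T$ for $x\in X$,
$M_\infty=(1,0,\ldots,0)^T$, and $C$ is alternating with Pfaffian\/~$1$.
\smallskip
\item{\rm(S$'$)} $g[xy]=b_xb_yh[xy]$, $f[\infty x]=\kappa b_x^{n-1}$, and
$f[xy]=\eta\,(b_xb_y)^{n-1}(h\<xyo>+r_x-r_y)$, where $\kappa\eta^{(n-1)/2}=1$
and $h$ is an elliptic kernel or a chain.

\noindent{\bf Proof.}
Put $\rho(\alpha)=f[\infty\alpha]/g\<\alpha>$ for sets $\alpha$ of odd size.
Tanner's identity, applied to $\infty\alpha$, gives (3.1) and (3.2) as before,
and we follow the proof of Theorem~2.

In Case~1, (B) gives $f[xy]=A_x^TCA_y$ with vectors in $K^{n+1}$. Take all
$r_x=0$ at first, and choose $L$ so that $LM_x=A_x$ for $x=\infty$ and for $n$
fixed letters. Then $\det L=1$, and Cramer's rule shows that $L^{-1}A_x-M_x$ is
a multiple of~$M_\infty$ for every~$x$. These multiples are the required~$r_x$.
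Conversely, (V$'$) implies (6.0) by~(B).

In Case~2 we apply (A) with $T=\{\infty,x\}$, which is permissible because
$n+1>4$. The rest of the argument is unchanged, the letter $\infty$ being left
alone when we rescale. We arrive at $g=h$, and the values
$\rho_1,\rho_3,\ldots,\rho_{n+2}$ form a geometric progression $\kappa$,
$\kappa\eta$,~\dots\ with $\kappa\eta^{(n-1)/2}=1$. Its first two terms tell us
that
$$f[\infty x]=\kappa\,,\qquad f[xy]+f[yz]+f[zx]=\eta\,h\<xyz>\,.\eqno(6.1)$$
Since $E(xyzo)=0$, the second equation has the solution $f[xy]=\eta h\<xyo>$,
and its general solution is $\eta(h\<xyo>+r_x-r_y)$. This is~(S$'$).
Conversely, (S$'$) gives (6.1) after rescaling. Then (3.1), with $\sigma=1$,
yields $\rho_k=\kappa\eta^{(k-1)/2}$ for $k=5,7,\ldots,n$ in turn. \pfbox

\medskip
The theorem fails for $n=3$, however large $X$ may be. Let $X$ consist of a
special letter~$a$ and four or more nonzero elements of~$K$, and put
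$$g[xy]=y-x\,,\quad f[xy]=xy(y-x)\,,\quad f[ax]=g[ax]=1/x\,,\quad
f[\infty x]=1\,,\quad f[\infty a]=0\,.$$
Then (6.0) holds. But $g[wxyz]=0$ while $g[axyz]=g\<xyz>/(xyz)\ne0$, so $g$ is
of neither type.

\sect{7. A brief history of product formulas.}
Over the complex numbers, the product formulas in our list are essentially all
old; the contribution here is the proof that the list is complete. An instance
of~(V), with $f[xy]=(x-y)^{n-1}$, goes back to Torelli in 1886~[15], and
Ehrenborg and Fox~[3] extended it to all homogeneous skew-symmetric polynomials
of degree $n-1$. Schur's kernel $(x-y)/(x+y)$ dates from 1911~[12]. The form
$(x-y)/(1-xy)$ is due to Laksov, Lascoux, and Thorup~[8] and to
Stembridge~[13].

Knuth~[7] brought these rational examples together, and the idea of using
Tanner's identity to compare Pfaffians of different orders is his. Our
equation~(3.1) is a variant of his inductive step, which we have run downward
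as well as upward. The three-letter condition (2.5) is used as a criterion for
product formulas by Anderson and Fulton [1, Appendix~A], who credit Knuth and
Kazarian. Twisted chains with $\zeta=1$ and one letter per block are the
vortex-free tournaments of~[6].

The two fractions in (2.2) are classical addition laws, associated with Euler
and Cayley. The fact that $\sqrt k\,{\rm sn}(\phi_x-\phi_y)$ satisfies (0.1) is
a tool in the theory of the Ising model; see Palmer and Tracy~[10], and
[4, Lemma~8.1]. Theta function versions, of both even and odd order, were
proved by Zagier~[16] in his solution of a conjecture of Kac and Wakimoto.
Rosengren~[11] derived them from determinants of Frobenius and Stickelberger,
and he compares them with a further product formula of Rains. The
generalizations of Schur's identity in [5] and~[9] contain factors that depend
on all the letters at once, so in general they are not of the form~(0.3).

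The closest earlier uniqueness theorem seems to come from topology. When
$h[xy]=\psi(x-y)$, our equation $E=0$, divided by $h\<wxyz>$, is Hirzebruch's
functional equation in four variables. Its odd solutions with $\psi'(0)=1$ are
known to be the elliptic sine and its degenerations; see Bunkova
[2, Corollary~5.3] and the work cited there. That result assumes a power series
in $x-y$. Theorem~1 starts from (0.2) instead, and it assumes no structure on
the letters.

\bigbreak
\centerline{\bf References}
\medskip

{\parskip4pt

\bib[1] David Anderson and William Fulton, ``Chern class formulas for
classical-type degeneracy loci,'' {\sl Compositio Mathematica\/ \bf154} (2018),
1746--1774; arXiv:1504.03615.

\bib[2] Elena Yu.\ Bunkova, ``Elliptic function of level 4,''
arXiv:1605.07995 (2016).

\bib[3] Richard Ehrenborg and N. Bradley Fox, ``A sign-reversing involution for
an extension of Torelli's Pfaffian identity,'' {\sl Discrete Mathematics\/
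\bf332} (2014), 69--74.

\bib[4] Grethe Hystad, ``Periodic Ising correlations,'' arXiv:1011.2223 (2010).

\bib[5] Masao Ishikawa, Soichi Okada, Hiroyuki Tagawa, and Jiang Zeng,
``Generalizations of Cauchy's determinant and Schur's Pfaffian,'' {\sl Advances
in Applied Mathematics\/ \bf36} (2006), 251--287.

\bib[6] Donald E. Knuth, {\sl Axioms and Hulls}, Lecture Notes in Computer
Science {\bf606} (Berlin: Springer, 1992).

\bib[7] Donald E. Knuth, ``Overlapping Pfaffians,'' {\sl Electronic Journal of
Combinatorics\/ \bf3}, no.~2 (1996), R5.

\bib[8] D. Laksov, A. Lascoux, and A. Thorup, ``On Giambelli's theorem on
complete correlations,'' {\sl Acta Mathematica\/ \bf162} (1989), 143--199.

\bib[9] Soichi Okada, ``An elliptic generalization of Schur's Pfaffian
identity,'' {\sl Advances in Mathematics\/ \bf204} (2006), 530--538.

\bib[10] John Palmer and Craig Tracy, ``Two-dimensional Ising correlations:
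Convergence of the scaling limit,'' {\sl Advances in Applied Mathematics\/
\bf2} (1981), 329--388.

\bib[11] Hjalmar Rosengren, ``Sums of triangular numbers from the Frobenius
determinant,'' {\sl Advances in Mathematics\/ \bf208} (2007), 935--961.

\bib[12] J. Schur, ``\"Uber die Darstellung der symmetrischen und der
alternierenden Gruppe durch gebrochene lineare Substitutionen,'' {\sl Journal
f\"ur die reine und angewandte Mathematik\/ \bf139} (1911), 155--250.

\bib[13] John R. Stembridge, ``Nonintersecting paths, Pfaffians, and plane
partitions,'' {\sl Advances in Mathematics\/ \bf83} (1990), 96--131.

\bib[14] H. W. Lloyd Tanner, ``A theorem relating to Pfaffians,'' {\sl
Messenger of Mathematics\/ \bf8} (1878), 56--59.

\bib[15] Gabriele Torelli, ``Quistione 64,'' {\sl Giornale di Matematiche\/
\bf24} (1886), 377.

\bib[16] Don Zagier, ``A proof of the Kac--Wakimoto affine denominator formula
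for the strange series,'' {\sl Mathematical Research Letters\/ \bf7} (2000),
597--604.

}

\bye
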